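# Strong Cosmic Censorship in the Ernst Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract**

It has been argued that nearly extremal black holes accelerated by a magnetic field have stable inner horizons. We prove that the inner horizon of every nonextremal Ernst solution is unstable to linear scalar waves. Generic smooth, compactly supported data produce a wave with no exponential decay rate on the event horizon. Its gradient fails to be in $L^p$, for every $p>1$, near every point of the Cauchy horizon. The cause is the magnetic flux tube, which returns radiation with small angular momentum to the black hole.

## 1. Introduction

Strong cosmic censorship asserts that generic spacetimes cannot be continued across a Cauchy horizon, even as weak solutions [1]. The standard linear test asks whether a generic smooth scalar wave has infinite local energy there. The Reissner–Nordström solution passes this test [2], and for large enough charge the gradient is not even in $L^p$ for any $p>1$ [3].

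A second horizon outside the black hole can change the answer, because it can make waves decay exponentially. Horowitz and Sheinblatt [4] examined the Ernst solution [5], in which a magnetic field accelerates two charged black holes. Having shown that a large field does not destroy the event horizon, they argued that the Cauchy horizon is stable when its surface gravity $\kappa_c$ is smaller than the surface gravity $\kappa_a$ of the acceleration horizon. They regarded the background field as inessential for this purpose and worked with the C-metric.

Criteria of this kind have since been refined. Rough data tend to restore censorship [6], while for smooth data one compares $\kappa_c/2$ with the slowest quasinormal decay rate [7]. Destounis, Fontana and Mena [8] computed this rate numerically for the C-metric and again found stability near extremality. Silva [9] has extended the analysis to other fields and parameters. These calculations also omit the background field, without which the metric has a conical singularity. With the field present the wave equation no longer separates, and we know of no earlier theorem in either direction.

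We will show that the background field reverses the conclusion, whatever the value of $\kappa_c/\kappa_a$. It is known that a magnetic flux tube confines radiation with angular momentum [10]. Such radiation moves along the tube more slowly than light, so an accelerating black hole overtakes it. The hole can scatter it forward again, and the process repeats. We tune these bounces so that their Lyapunov exponent is arbitrarily small. Very smooth wave packets can then be stored for a long time before they fall in.

Section 2 reviews the solution and states the result. In section 3 we study a single bounce, and in section 4 we join bounces into long-lived null geodesics, using the anti-integrable method of Aubry and Abramovici [11]. In section 5 we attach waves to these geodesics. Gaussian beams were applied to the blueshift by Sbierski [12], and our long-time estimate follows Combescure and Robert [13]. Trapping also drives Kehle's instability result for anti-de Sitter black holes [14], by a different mechanism.

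## 2. The Ernst Solution and its Cauchy Horizon

The metric is
$$
ds^2=\frac{\Lambda^2}{A^2(x-y)^2}\left[-F\,dt^2+\frac{dy^2}{F}+\frac{dx^2}{G(x)}+\frac{G(x)}{\Lambda^4}d\phi^2\right],\tag{2.1}
$$
where $F=-G(y)$, $q^2=r_+r_-$ and
$$
G(\xi)=(1-\xi^2-r_+A\xi^3)(1+r_-A\xi),\qquad
\Lambda=\left(1+\tfrac12qBx\right)^2+\frac{B^2G(x)}{4A^2(x-y)^2}.
$$
We assume that $G$ has distinct real roots $\xi_1<\xi_2<\xi_3<\xi_4$. The Cauchy, event and acceleration horizons lie at $y=\xi_1,\xi_2,\xi_3$, and $\kappa_c=|G'(\xi_1)|/2$, $\kappa_a=G'(\xi_3)/2$.

The range $\xi_3\le x\le\xi_4$ describes a smooth sphere when $\phi$ has the appropriate period and
$$
\frac{G'(\xi_3)}{|G'(\xi_4)|}=\left(\frac{2+qB\xi_3}{2+qB\xi_4}\right)^4 .
$$
The left side lies strictly between 0 and 1, so $B\ne0$ and $\Lambda>0$. Either solution for $B$ is allowed. In the static region $\xi_2<y<\xi_3$, the function $F$ has a single critical point $y_p$, with $F''(y_p)<0$. We call $y=y_p$ the photon sphere.

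Let $dy_*=dy/F$ and $v=t+y_*$. In the coordinates $(v,y,x,\phi)$ the metric is smooth across $y=\xi_2$ and $y=\xi_1$. Inside the black hole put
$$
u=2y_*-v,\qquad V=-e^{-\kappa_cv}.
$$
The metric is also smooth across $V=0$ in the coordinates $(u,V,x,\phi)$. This surface is the branch of the Cauchy horizon which receives late infalling radiation, and it is the one we mean below.

Let $K$ be a compact subset of the static slice $t=0$ whose interior contains the photon sphere. Let $\mathcal D$ be the Fréchet space of smooth data $(\psi,\partial_t\psi)$ supported in $K$. Such data determine a smooth future solution of $\Box\psi=0$ outside and inside the black hole, vanishing at early $v$. Our result is the following.

*For all data in a residual subset of $\mathcal D$:*

*(i) for every $\gamma>0$, the function $e^{\gamma v}\partial_v\psi$ is unbounded on the event horizon;*

*(ii) for every $p>1$ and every neighborhood $\mathcal N$ of every point of the Cauchy horizon,*
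$$
\int_{\mathcal N\cap\{V<0\}}|\partial_V\psi|^p=\infty .\tag{2.2}
$$

A residual set is one containing a countable intersection of open dense sets. The case $p=2$ is the usual linear test of strong cosmic censorship.

## 3. Rays with Small Angular Momentum

Normalize a null covector by $k_t=-\kappa_a$, and let $k_\phi=\mu>0$ be small. We write $f\asymp g$ when $f/g$ lies between positive constants independent of $\mu$. Define
$$
X=\int_{\xi_3}^x\frac{dx}{\sqrt G}\in[0,X_m],\qquad Y=\int_y^{\xi_3}\frac{dy}{\sqrt F}.
$$
Null geodesics project to the orbits of the Hamiltonian constraint
$$
k_X^2+k_Y^2+\mu^2U_1-U_0=0,\qquad U_0=\frac{\kappa_a^2}{F},\quad U_1=\frac{\Lambda^4}{G(x)}.\tag{3.1}
$$
Spatial infinity is at $X=Y=0$. Near it, $x-\xi_3$ and $\xi_3-y$ are even analytic functions beginning with $\kappa_aX^2/2$ and $\kappa_aY^2/2$. Hence $G(x)=\kappa_a^2X^2(1+O(X^2))$ and $U_0=Y^{-2}+c+O(Y^2)$.

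Fix a small $Y_1$, and call a ray *rising* if it crosses $Y=Y_1$ with $k_X,k_Y<0$. We label it by
$$
I=-k_X,\qquad Q=X-S(Y,I),\qquad S=\int_0^Y\frac{I\,dY}{\sqrt{U_0-I^2}}=\tfrac12IY^2+O(Y^4).
$$
When $\mu=0$, both $I$ and $Q$ are constant along the ray. For $\mu>0$ we put $z=2Q/\mu$.

Two involutions act on rising rays. To obtain $J_0$, follow a ray backward past the black hole to its previous crossing of $Y=Y_1$, and reverse $(k_X,k_Y)$. To obtain $J_1$, follow it forward, up the flux tube and back to $Y=Y_1$, and reverse $(k_X,k_Y)$. One bounce is the map $J_0J_1$.

### Scattering by the black hole

First set $\mu=0$. A falling ray with $I>I_c\equiv\kappa_a/\sqrt{F(y_p)}$ turns at the point $y_0>y_p$ where $F(y_0)=\kappa_a^2/I^2$. Between $Y=0$ and $y_0$ it travels a distance
$$
\chi(I)=\int_0^{\xi_3-y_0}\frac{ds}{\sqrt{F(y_0)-F(y_0+s)}}
$$
in $X$, counting passages through the axes. This diverges as $y_0\downarrow y_p$. Moreover
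$$
\frac{d\chi}{dy_0}=-\frac1{\sqrt{F(y_0)}}-\frac12\int_0^{\xi_3-y_0}\frac{F'(y_0)-F'(y_0+s)}{[F(y_0)-F(y_0+s)]^{3/2}}\,ds\to-\infty ,
$$
since the integrand is positive for small $s$ and its limit behaves as $s^{-2}$. So for each large integer $k$ there is a number $b>I_c/2$ with
$$
\chi(2b)=kX_m,\qquad \chi'(2b)<0.
$$
These values tend to $I_c/2$ as $k\to\infty$. They describe glory rays, which come from $X=Y=0$ and return there. Near $(I,Q)=(2b,0)$,
$$
J_0(I,Q)=\big(I,\,-Q-2[\chi(I)-kX_m]\big).
$$

The geodesic flow is smooth at the axes and invariant under $\phi\to-\phi$. For $\mu\neq0$, therefore, $J_0$ changes by $\mu^2$ times a smooth function of $(I,Q,\mu)$. Define $r=(I+I\circ J_0)/4$ and $\sigma=(Q-Q\circ J_0)/\mu$. These are coordinates in which $J_0$ is exactly $(r,\sigma)\mapsto(r,-\sigma)$, and
$$
r=\tfrac12I+O(\mu^2),\qquad \sigma=z+\frac2\mu[\chi(2r)-kX_m]+O(\mu).\tag{3.2}
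$$
The errors obey the same bounds after differentiation.

### Motion in the flux tube

Introduce
$$
(\rho,\zeta)=\frac{(X,Y)}{X^2+Y^2},\qquad k_\rho=\mu P,\qquad k_\zeta=\mu Z,\qquad \alpha=\zeta^{-2},\qquad \nu=\frac{\alpha^3}{\mu^2}.
$$
For $\rho$ in a compact subset of $(0,\infty)$, the expansions above turn (3.1) into
$$
P^2+\tilde W(\rho,\alpha,\nu)+Z^2=\frac{\alpha+c\alpha^2}{\mu^2}.\tag{3.3}
$$
Here $\tilde W$ is smooth, and at $\alpha=\nu=0$ it equals
$$
W(\rho)=\frac{\left[(1+\frac12qB\xi_3)^2+B^2\rho^2/A^2\right]^4}{\kappa_a^2\rho^2}.
$$
Because $B\ne0$, the strictly convex function $W$ diverges at both ends of $(0,\infty)$.

For frozen small $\alpha,\nu$, the motion $\dot\rho=P$, $\dot P=-\frac12\partial_\rho\tilde W$ is an oscillation with energy $E=P^2+\tilde W$. Let $\theta$ be its angle variable, measured from the outer turning point, so that $P\to-P$ is $\theta\to-\theta$. Let $\Omega(E)$ be the angular frequency at $\alpha=\nu=0$, and put $\Phi=\Omega/E$.

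The function $\Phi$ is positive and analytic on $[\min W,\infty)$. The period is at least $2(\rho_{\max}-\rho_{\min})/\sqrt E$, so $\Phi\to0$ as $E\to\infty$. Thus $\Phi'$ has only isolated zeros.

Consider a compact set of labels $(I,z)$ on which $I>0$ and $z^2+W(I/2)>\min W$. We will show that for small $\mu$ these rays reach an apex $Z=0$, where the energy $E$ and the accumulated angle $\theta$ satisfy
$$
\begin{gathered}
E\to z^2+W(I/2)\quad\text{and}\quad\mu\theta-\Phi(E)\to0\quad\text{in }C^1,\\
\|E\|_{C^2}=O(1),\qquad \partial_z^2E=2+O(z^2)+o(1),\qquad \left|\frac{\partial(E,\theta)}{\partial(I,z)}\right|\asymp1 .
\end{gathered}\tag{3.4}
$$

We first follow the ray from $Y_1$ to $Y_2=\mu^{2/5}$. On this interval $X/Y^2=I/2+O(Y^2+\mu/Y^2)$, and $Y^4U_1$ is a smooth function of $X/Y^2$ and $Y^2$. Hamilton's equations give
$$
\frac{dI}{dY}=-\frac{\mu^2\partial_XU_1}{2|k_Y|}=O(\mu^2Y^{-5}),
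$$
$$
\frac{dz}{dY}=\frac2\mu\left[\frac I{|k_Y|}-\frac I{\sqrt{U_0-I^2}}-\partial_IS\,\frac{dI}{dY}\right]=O(\mu Y^{-3}).
$$
The same bounds hold for derivatives in $(I,z)$. So $(I,z)$ changes by $O(\mu^{1/5})$ in $C^2$. Since $Y|k_Y|=1+O(Y^2)$,
$$
k_\rho=-(Y^2-X^2)I+2XY|k_Y|=2Q+O(Y^4+\mu Y^2).
$$
Therefore $(\rho,P)$ at $Y=Y_2$ converges in $C^2$ to the original labels $(I/2,z)$.

Beyond $Y_2$, define $\beta$ by $Z=\sqrt E\cot\beta$. Then (3.3) reads $\alpha+c\alpha^2=\mu^2E/\sin^2\beta$. Hence $\alpha$, $\nu$ and their $E$ derivatives are $O(\eta)$, where
$$
\eta=\mu^2\beta^{-2}+\mu^4\beta^{-6}.
$$
We have $\dot\zeta=Z$ and $\zeta\partial_\zeta=-2\alpha\partial_\alpha-6\nu\partial_\nu$. It follows that
$$
\dot E=\frac Z\zeta O(\eta),\qquad \dot\theta=\Omega(E)+O(\eta)+\frac Z\zeta O(\eta),
$$
$$
\dot\beta=\frac{\sqrt E}{\zeta}(1+O(\eta))=\frac{\mu E}{\sin\beta}(1+O(\eta)).
$$
With $\Delta=1+\beta^2/\mu$, these become
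$$
\frac{dE}{d\beta}=O\!\left(\frac\eta\beta\right),\qquad
\frac{d\theta}{d\beta}=\frac{\Phi(E)\sin\beta}{\mu}+O\!\left(\frac{\eta\Delta}\beta\right).\tag{3.5}
$$
The error terms obey the same bounds after differentiation in $(E,\theta)$.

At $Y_2$ we have $\beta\asymp\mu^{3/5}$. Moving along the orbit to $\beta=\mu^{3/5}$ changes $(E,\theta)$ by $O(\mu^{1/5})$ in $C^2$, so we may start there, with values $(E_0,\theta_0)$. On $[\mu^{3/5},\pi/2]$,
$$
\int\frac{\eta\Delta}\beta\,d\beta=O(\mu^{2/5}),\qquad\int\frac{\eta\Delta^2}\beta\,d\beta=O(1).\tag{3.6}
$$
The first bound shows that the ray reaches $\beta=\pi/2$ with $E=E_0+o(1)$ and $\mu\theta=\Phi(E)+o(1)$.

Let $\delta$ denote a derivative in $I$ or $z$, and let $m=\sup(|\delta E|+|\delta\theta|/\Delta)$. Differentiating (3.5), and using that $\Delta$ increases, gives
$$
\delta E=\delta E_0+O(\mu^{2/5}m),\qquad
\delta\theta=\delta\theta_0+\frac1\mu\int^\beta\Phi'(E)\,\delta E\,\sin\beta\,d\beta+O(\mu^{2/5}m\Delta).
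$$
Thus $m=O(1)$, and the first line of (3.4) follows. We also obtain $|\delta\theta|\le C+C\Delta(|\delta E_0|+o(1))$.

Second derivatives obey the same linear equations with additional sources. In the $E$ equation the source is $O\big((\eta/\beta)(|\delta E|+|\delta\theta|)^2\big)$. In the $\theta$ equation it is at most $\Delta$ times this bound, plus $O(\beta/\mu)$. By (3.6) their integrals are $O(1)$ and $O(\Delta)$. The preceding argument then bounds the second derivatives of $E$ and $\theta/\Delta$, and gives
$$
\delta^2E=\delta^2E_0+O(|\delta E_0|^2)+o(1).
$$
Taking $\delta=\partial_z$ proves the statement about $\partial_z^2E$.

Finally, the flow carries the area form $-\frac\mu2\,dI\wedge dz$ on $Y=Y_1$ to $\mu\,dP\wedge d\rho$ on $Z=0$. On the latter section, $(\rho,P)\mapsto(E,\theta)$ converges in $C^1$ to the energy-angle map of $W$. This gives the Jacobian bound and completes the proof of (3.4).

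From now on $E$ and $\theta$ denote the apex values. By time reversal, two rising rays are related by $J_1$ when they have equal $E$ and their angles sum to a multiple of $2\pi$.

## 4. Long-Lived Rays

Regard $(y,x,\phi)$ as polar coordinates on a shell in $\mathbb R^3$. Together with $v$, the associated Cartesian coordinates give a chart $\mathbf x\in\mathbb R^4$. In this chart let $H=\frac12\sqrt{-g}\,g^{ab}k_ak_b$. Its zero-energy orbits are the null geodesics.

Given $\varepsilon>0$ and an open subset $\mathcal O$ of the $(x,\phi)$ sphere, we will construct a sequence of null geodesics with $k_t=-\kappa_a$ and these properties:

(a) At $t=0$ they lie in a fixed compact subset of the interior of $K$.

(b) They cross $y=\xi_1$ at angles in $\mathcal O$ and at times $v=T\to\infty$.

(c) Modulo time translations they stay in a fixed compact subset of phase space, and their parameter length is $O(T)$.

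(d) The linearized flow of $H$ between any two of their points has norm at most $e^{\varepsilon T/10}$.

We begin with two choices. Take $k$ so large that the glory ray turns in the interior of $K$ and
$$
W'(b)\ne0,\qquad \Phi'(W(b))\neq0 .
$$
Next, a ray with $\mu=0$ and $I<I_c$ crosses both black hole horizons at finite $v$. It travels a distance
$$
\int_{\xi_1}^{\xi_3}\frac{I\,dy}{\sqrt{\kappa_a^2-I^2F}}
$$
in $X$, which is continuous in $I$ and diverges as $I\uparrow I_c$. So we can choose $b'<I_c/2$ such that the reverse of the rising ray $(I,Q)=(2b',0)$ lands in $\mathcal O$, after a rotation in $\phi$. Fix $z_1>\sqrt{W(b')+1}$.

### The recursion for successive bounces

Work with $r$ near $b$ and $|z|\le2z_1+1$. By (3.4), $E$ has exactly one critical point $z_c(r)=o(1)$ as a function of $z$, and $\partial_zE\asymp z-z_c$. Its critical value satisfies $E_c\to W$ in $C^1$. Define $\hat z$, with the sign of $z-z_c$, by
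$$
E=E_c(r)+\hat z^2.\tag{4.1}
$$
Then $\hat z=z+o(1)$ and $\partial_z\hat z\asymp1$. The bound on $\partial_r\partial_zE$ gives $\partial_r\hat z=O(1)$.

We can now describe both involutions in terms of $\hat z$. By (3.2), $\partial_{\hat z}\sigma\asymp1$ and $\partial_r\sigma\asymp-1/\mu$. So $\sigma(r,\hat z)+\sigma(r,\hat z')=0$ has a unique solution
$$
r=R(\hat z,\hat z')=b+O(\mu).
$$
The function $R$ is symmetric, and its partial derivatives are $\asymp\mu$. The rays $(R,\hat z)$ and $(R,\hat z')$ are exchanged by $J_0$.

Let $M$ be a constant, to be fixed shortly. Let $\omega_*$ be the ray with $\hat z=M\mu$ and $r=r_*\equiv R(M\mu,M\mu)$, and let $E_*$ be its energy. Its angle is continuous in $\mu$ and diverges as $\mu\to0$. We restrict to a sequence $\mu\to0$ for which $\theta(\omega_*)=n\pi$ with $n$ an integer.

Since $W'(b)\ne0$, we can use $(E,\hat z)$ as coordinates near $(W(b),0)$. In these coordinates (3.4) gives $|\partial_{\hat z}\theta|\asymp1$ and $|\partial_E\theta|\asymp1/\mu$. Hence $\theta(E,\hat z)+\theta(E,\hat z')=2n\pi$ has a unique solution $E=\mathcal E(\hat z,\hat z')$ for small $\hat z,\hat z'$. This function is symmetric, its partial derivatives have constant sign and modulus $\asymp\mu$, and $\mathcal E(M\mu,M\mu)=E_*$. The rays $(\mathcal E,\hat z)$ and $(\mathcal E,\hat z')$ are exchanged by $J_1$.

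For odd $N$ we seek rays $\omega_1,\dots,\omega_N$ with $\omega_{j+1}=J_1\omega_j$ for odd $j$ and $\omega_{j+1}=J_0\omega_j$ for even $j$. Then $\omega_1,\omega_3,\dots,\omega_N$ are successive crossings of one geodesic. Write $\hat z_j=\mu\lambda_j$ and set $\lambda_0=M$. Determine $r_j$ by applying $R$ to the pairs $(0,1),(2,3),\dots$. By (4.1), it remains to solve
$$
\lambda_j^2=M^2+f_j(\lambda_j,\lambda_{j+1})+g_j(\lambda_j,\lambda_{j-1}),\qquad 1\le j<N.\tag{4.2}
$$
For odd $j$,
$$
f_j=\frac{\mathcal E-E_*}{\mu^2},\qquad g_j=\frac{E_c(r_*)-E_c(R)}{\mu^2},
$$
and for even $j$ these are interchanged. Both functions vanish at $(M,M)$. Their partial derivatives have constant signs and moduli in $[1/C,C]$, where $C\geq1$ is independent of $M$ and of small $\mu$. We take $M=60C^4$.

Define $D_N=z_1/\mu$ and $D_j=\sqrt{M^2+D_{j+1}}$. Then $M<D_j\le D_{j+1}$. Also $D_j\le2M$ except for the last few indices, whose number is bounded in terms of $\mu$ alone. Consider the box
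$$
\frac{D_j}{2C}\le|\lambda_j|\le2CD_j ,
$$
with $\lambda_1>0$ and with $\lambda_{j+1}$ given the sign of $\partial_2f_j$. Prescribe $|\lambda_N|\in[D_N,2D_N]$. All the other $\hat z_j$ are $O(\sqrt\mu)$, so they lie in the domain of $\mathcal E$.

On this box the choice of signs puts $M^2+f_j(\lambda_j,\lambda_{j+1})-f_j(\lambda_j,0)$ between $D_j^2/2C^2$ and $2C^2D_j^2$. The remaining terms obey
$$
|f_j(\lambda_j,0)|+|g_j|\le14C^2D_j.
$$
So the right side of (4.2) lies between $D_j^2/4C^2$ and $4C^2D_j^2$. Taking its square root, with the prescribed sign, maps the box into itself. In the supremum norm this map has Lipschitz constant at most $4C^2/M<1$. Therefore (4.2) has a solution which depends continuously on $\lambda_N$.

### Capture and growth of perturbations

As $\lambda_N$ varies, $E(\omega_N)=W(b)+\hat z_N^2+o(1)$ covers an interval of fixed length. Let $\omega'$ be the rising ray with $I=2b'$, $z>0$ and $E(\omega')=E(\omega_N)$. By (3.4) and the choice of $z_1$, it exists and varies continuously. Moreover
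$$
\theta(\omega_N)+\theta(\omega')=\frac{2\Phi(E)+o(1)}\mu .
$$
Since $\Phi$ is not constant on any interval, this sum is a multiple of $2\pi$ for some $\lambda_N$.

For that value, the geodesic descends from its last apex as the reverse of $\omega'$. It has $I=2b'$ and $Q=O(\mu)$, so for small $\mu$ it enters the black hole and lands in $\mathcal O$, after a rotation of the whole geodesic. We put $t=0$ at its first turning point near the black hole.

Each bounce reaches $Y=O(\mu)$, and $dt\ge|dY|/\sqrt F$. A bounce therefore lasts at least $\kappa_a^{-1}\log(1/\mu)$. Writing $C_\mu$ for constants independent of $N$,
$$
T\ge\frac{N}{2\kappa_a}\log\frac1\mu-C_\mu .\tag{4.3}
$$
For fixed $\mu$, the bounces and the final descent belong to compact families. Letting $N\to\infty$ gives (a), (b) and (c).

For (d), use $(\lambda_{j-1},\lambda_j)$ as coordinates at $\omega_j$. Linearizing (4.2) gives
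$$
|\delta\lambda_{j+1}|\le C(2|\lambda_j|+3C)\max(|\delta\lambda_j|,|\delta\lambda_{j-1}|).
$$
Except in the last few steps, the factor is at most $C_0=C^2(8M+3)$, which is *independent of $\mu$*.

The other phase space directions contribute only polynomial growth. Indeed $k_t$, $k_\phi$ and $H$ are conserved, while the increments of $t$, $\phi$ and the flow parameter do not depend on $t$ or $\phi$. The derivative of the full return map is thus block triangular. Its diagonal blocks are the identity, the map just estimated, and the identity. Its other blocks are bounded by $C_\mu$.

The linearized flow between any two points is consequently bounded by $C_\mu N^2C_0^N$. This also holds backward, since the flow is symplectic. Choose $\mu$ so that $2\kappa_a\log C_0<\frac{\varepsilon}{10}\log(1/\mu)$. Then (4.3) gives (d) for large $N$.

## 5. Instability of the Cauchy Horizon

Take the geodesics of section 4 and put
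$$
h=e^{-\varepsilon T},\qquad \Gamma=h^{-1/10}.
$$
We will construct complex solutions $\psi_T$, with data in $\mathcal D$, such that for every $l$
$$
\|\text{data}\|_{C^l}=O(h^{-l-2}).\tag{5.1}
$$
At points with $y\ge\xi_1$ within $O(h)$ of the crossing of $y=\xi_1$, they will satisfy
$$
|\partial_v\psi_T|\ge c\,h^{-1},\qquad |\partial_y\psi_T|=O(h^{-2}).\tag{5.2}
$$
Constants may depend on the sequence of geodesics, but not on $T$.

### The wave packets

Let $(\mathbf x(s),\mathbf k(s))$ be the orbit of $H$, with $s=0$ at the crossing. Extend it slightly at both ends, and let $L=O(\log(1/h))$ be its parameter length. Put
$$
\hat H=-\tfrac12h^2\sqrt{-g}\,\Box,\qquad
\varphi_s=e^{i\mathbf k(s)\cdot(\mathbf x-\mathbf x(s))/h}f(s,\mathbf w),\qquad
\mathbf w=\frac{\mathbf x-\mathbf x(s)}{\sqrt h}.
$$
Expand the equation $ih\partial_s\varphi_s=\hat H\varphi_s$ in powers of $\sqrt h$. The first two orders cancel by Hamilton's equations and $\mathbf k\cdot\dot{\mathbf x}=2H=0$. What remains is
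$$
i\partial_sf=(H_2+h^{1/2}H_3+hH_4+\cdots)f .
$$
By (c), $H_l$ is a polynomial of degree at most $l$ in $(\mathbf w,-i\partial_{\mathbf w})$ with bounded coefficients.

The operator $H_2$ is the symmetric quantization of the quadratic part of $H$. Its unitary propagator $\mathcal M(s)$ transforms $(\mathbf w,-i\partial_{\mathbf w})$ by the linearized flow. By (d), the coefficients of $\mathcal M^{-1}H_l\mathcal M$ are therefore $O(\Gamma^l)$.

Take $f=\sum_{j\le J}h^{j/2}f_j$, with $f_0(0)=e^{-|\mathbf w|^2/2}$ and $f_j(0)=0$ for $j>0$, and solve order by order. Since $l\le3(l-2)$ for $l\ge3$, induction shows that $\mathcal M^{-1}f_j$ is this Gaussian times a polynomial with coefficients $O((\Gamma^3L)^j)$. Hence, for all multi-indices $a,a'$,
$$
\|\mathbf w^a\partial^{a'}f_j\|_{L^2}=O\big((\Gamma^3L)^j\,\Gamma^{|a|+|a'|}\big).\tag{5.3}
$$
Now $\sqrt h\,\Gamma^3L\le h^{1/6}$ for large $T$. Also $\Gamma h^{1/4}$ is a positive power of $h$, so cutting $\varphi_s$ off at $|\mathbf x-\mathbf x(s)|=h^{1/4}$ costs $O(h^\infty)$. By (5.3) and Taylor's theorem, the error in the equation is $O(h^{J/6-c_l})$ in $C^l$, with $c_l$ independent of $J$.

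Let $\vartheta(s)$ be a cutoff which varies only on the two extended ends, where $t<0$ or $y<\xi_1$. Define
$$
\Psi=h^{-1/2}\int\vartheta(s)\,\varphi_s\,ds .
$$
Integration by parts shows that $\Box\Psi=O(h^{J/6-c_l'})$ in $C^l$ away from those ends. Sobolev embedding in (5.3) gives $\|\Psi\|_{C^l}=O(h^{-l-1})$.

When $|\mathbf x-\mathbf x(0)|=O(h)$, only small $s$ contributes. Substituting $s=\sqrt h\,s'$ and using dominated convergence, we find
$$
h\,\partial_v\Psi=-i\kappa_a\,e^{i\mathbf k(0)\cdot(\mathbf x-\mathbf x(0))/h}\int e^{-(|\dot{\mathbf x}|^2+i\dot{\mathbf k}\cdot\dot{\mathbf x})s'^2/2}\,ds'+o(1),
$$
with $\dot{\mathbf x},\dot{\mathbf k}$ evaluated at $s=0$. The Gaussian integral is bounded away from zero. Thus $\Psi$ satisfies (5.1) and (5.2).

To make it exact, let $\mathcal S$ be $\Box\Psi$ switched on smoothly just before $t=0$, after $\vartheta$ has reached 1. Let $e$ be the retarded solution of $\Box e=-\mathcal S$, and put $\psi_T=\Psi+e$. By (a) and finite propagation speed, the data of $\psi_T$ at $t=0$ are supported in $K$.

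A crude estimate for $e$ suffices. By (c), the source lies in $y<y_1$ for a fixed $y_1<\xi_3$. The static region is globally hyperbolic, and its Killing energy is positive. The energy identity for $\partial_t^je$, followed by local elliptic estimates, bounds all derivatives of $e$ in a compact shell just outside $y_1$. These bounds are polynomial in $T$, times a $C^{l'}$ norm of $\mathcal S$.

Now cut $e$ off in that shell. Inside it the metric is smooth and stationary, and the slices of constant $v-c_1y$ are compact and spacelike for small $c_1>0$. The energy flux through the null boundary $y=\xi_1$ has the favorable sign. The commuted energy estimates and Gronwall's inequality then give
$$
\|e\|_{C^l(\xi_1\le y\le y_1,\ v\le T+1)}\le C_l\,e^{C_lT}\|\mathcal S\|_{C^{l'}(y\ge\xi_1)} .
$$
The factor $e^{C_lT}$ is a fixed power of $1/h$. For any given $l$, a large enough $J$ makes $e$ negligible. This proves (5.1) and (5.2). Placing $s=0$ at the crossing of $y=\xi_2$ instead gives the same statements at the event horizon.

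### Generic data

Fix $p>1$ and a bounded coordinate neighborhood $\mathcal N$ of a point of the Cauchy horizon. The $L^p$ norm in (2.2) is a supremum of continuous seminorms on $\mathcal D$, obtained by integrating over compact subsets of $\{V<0\}$. Suppose it is finite on a nonmeager set. The uniform boundedness principle then gives an integer $l$ such that
$$
\|\partial_V\psi\|_{L^p(\mathcal N\cap\{V<0\})}\le C\|\text{data}\|_{C^l}\tag{5.4}
$$
for all data. Taking real and imaginary parts, this applies to complex solutions as well.

Choose $\mathcal O$ to be a small angular neighborhood of the given point, and choose $\varepsilon<\kappa_c/2$ with
$$
\varepsilon\,[3+p(l+2)]<(p-1)\kappa_c .\tag{5.5}
$$
Consider the set where $u$ lies in a fixed small interval, $|v-T|\le h$, and the angles are within $h$ of the crossing point. For large $T$ it lies in $\mathcal N$. On this set $y-\xi_1$ and $F$ are $O(e^{-\kappa_cT})=O(h^2)$, so (5.2) applies. We have
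$$
\partial_V=\kappa_c^{-1}e^{\kappa_cv}\left(\partial_v+\tfrac12F\partial_y\right),\qquad dV=\kappa_ce^{-\kappa_cv}dv .
$$
Consequently
$$
\int_{\mathcal N\cap\{V<0\}}|\partial_V\psi_T|^p\ge c\,h^3e^{(p-1)\kappa_cT}.
$$
But (5.1) and (5.4) bound this integral by $Ch^{-p(l+2)}$. By (5.5), these inequalities are incompatible as $T\to\infty$.

The data for which (2.2) fails are therefore meager. Taking $p=1+1/n$ for all positive integers $n$, and a countable basis of neighborhoods, proves (ii).

For (i), apply the same principle to the supremum of $e^{\gamma v}|\partial_v\psi|$ on the event horizon. If this were finite on a nonmeager set, the packets would give $e^{\gamma T}\le Ch^{-l-2}$ for some $l$ independent of $\varepsilon$. That is false once $\varepsilon(l+2)<\gamma$. A countable sequence $\gamma\to0$ completes the proof.

## 6. Discussion

We have shown that every nonextremal Ernst solution passes the scalar test of strong cosmic censorship, including those with $\kappa_c<\kappa_a$. No criterion based on an exponential decay rate can establish stability here, since generic waves have no such rate. The data are smooth and compactly supported, so the instability requires neither rough perturbations [6] nor radiation sent in from infinity.

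There is no conflict with the C-metric calculations [8,9]. The components of $\sqrt{-g}\,g^{ab}$ in the $t,y,x$ directions do not involve $\Lambda$, so axisymmetric waves obey the same equation in both spacetimes. Our packets have azimuthal numbers of order $\mu/h$, and they return to the black hole only because $B\neq0$. Replacing the background field by a conical singularity removes this effect.

The result concerns a test scalar field. We have not treated coupled gravitational and electromagnetic perturbations, or the nonlinear problem. The rays of section 4 also govern those perturbations at high frequency, so we expect a similar instability, but this remains to be proved.
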